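# Probing long-range matter-field coherence and the full many-body state in optical lattices by global light scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that light which couples only to on-site densities and nearest-neighbour interference nevertheless measures matter-field coherence at every distance. With a suitable probe envelope, the fractional part of a single homodyne reading counts the atoms in a delocalized orbital. This gives the order parameter without a mean-field approximation. A dispersive version leaves the many-body state asymptotically unchanged when that count is self-averaging. All correlation functions of fixed order and range $r$ follow from polynomially many shots with a probe strength of order $r^2$, which we prove optimal up to a logarithm. The light statistics determine exactly the real part of the many-body density matrix, and one additional standing-wave pulse gives the complete state.

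## I. Introduction

Off-resonant light can interrogate a quantum gas while the atoms stay in their trap [1]. Since it couples to the density, it naturally reports on atom-number correlations [2]. Bose–Einstein condensation, however, is defined by the coherence $\langle b_i^\dagger b_j\rangle$ between distant sites [3], and no such term appears in the light–matter coupling.

Kozlowski, Caballero-Benitez and Mekhov showed that light concentrated between lattice sites measures the nearest-neighbour coherence [4]. Later work treated the back-action of this measurement [5] and the monitoring of currents [6]. The order parameter was inferred in Ref. [4] by a mean-field (MF) factorization. This is not valid in general: a Mott insulator (MI) has nearest-neighbour coherence but no order parameter [7]. Existing routes to longer distances outcouple atoms and compare them with a reference condensate [8], or let the gas evolve and then image it destructively [9–11]. Complete tomography of $N$ bosons is known to be possible with a multimode interferometer followed by particle counting [12].

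Here we show that the coupling of Ref. [4] is already sufficient for all distances and all orders, with one collective light mode as the detector. We give an explicit probe that measures the order parameter in a single shot, and we bound its disturbance of the gas. We then obtain arbitrary correlation functions, prove a matching lower bound on the probe strength, and characterize exactly what the scattered light can determine. The measurement schemes apply to arbitrary atomic states, pure or mixed.

Several ingredients are borrowed. Our envelope is that of the perfect state transfer chain [13]. Chains with one marked eigenvector and an otherwise commensurate spectrum were used by Kay to generate single-excitation states [14], and modular variables go back to Ref. [15]. The lower bound is an argument of Lieb–Robinson type [16], and we use classical facts about tridiagonal inverse problems [17]. The measurement schemes, their optimality and the completeness of the scattered light are, to our knowledge, new.

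## II. The Model

We consider $N$ bosons in the lowest band of a lattice of period $d$, and illuminate a row of $M$ sites. A coherent probe with mode function $u_0$ scatters into a cavity mode $u_1$ with decay rate $\kappa$. As in Ref. [4], the cavity amplitude is $a_1=C\hat F$, where $C$ is proportional to the probe amplitude. For real mode functions,

$$
\hat F=\sum_j h_{jj}\hat n_j+\sum_j h_{j,j+1}\big(b_j^\dagger b_{j+1}+b_{j+1}^\dagger b_j\big). \tag{1}
$$

Here $h_{ij}=\int w_i\,u_1u_0\,w_j\,dx$, and $w_j$ are the Wannier functions. We call the real symmetric tridiagonal matrix $h$ the *profile*. Its overall scale can be absorbed in $C$.

Every profile can be produced by shaping $u_1u_0$. Let $\tilde W_0$ and $\tilde W_1$ be the Fourier transforms of the on-site and nearest-neighbour Wannier products. A component $e^{iqx}$ contributes $\tilde W_0(q)e^{iqjd}$ to $h_{jj}$ and $\tilde W_1(q)e^{iq(j+1/2)d}$ to $h_{j,j+1}$. The component with $q'=q-2\pi/d$ has the same phase on the sites and the opposite phase on the bonds. Sites and bonds are therefore controlled independently if

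$$
\tilde W_0(q)\tilde W_1(q')+\tilde W_0(q')\tilde W_1(q)\neq0 .
$$

This holds at $q=\pi/d$, the diffraction minimum of Ref. [4], and hence on an interval around it. Any $M$ distinct wave vectors in that interval span all sequences of length $M$.

We take the pulses to be short compared with the atomic dynamics, and return to this assumption in Sec. III F. The back-action of the light is kept in full. A resonant pulse of duration $\tau\gg1/\kappa$ displaces the output mode from vacuum by $\sqrt{2\kappa\tau}\,C\hat F$. In terms of rescaled quadratures with $[\hat x,\hat p]=i$, the joint evolution is $e^{-i\hat p\hat F}$. Homodyne detection returns

$$
x=F+\xi,\qquad \sigma^2\equiv\langle\xi^2\rangle=\frac1{8\kappa\tau|C|^2}, \tag{2}
$$

where $F$ is an eigenvalue of $\hat F$ drawn with its Born probability and $\xi$ is independent Gaussian noise.

With $J=\max_j|h_{j,j+1}|$, we measure the probe strength by the *dose*

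$$
\nu=2\kappa\tau|C|^2J^2=\frac{J^2}{4\sigma^2}. \tag{3}
$$

This is the number of photons that one atom would scatter through the brightest bond alone. The quadrature $p$ is Gaussian with variance $\nu/J^2$.

## III. Global Measurement of Long-Range Coherence

### A. Order parameter measurements

We start from the diffraction minimum, in which successive bonds scatter with opposite signs. We give it a semicircular envelope and add a weak staggered density term. For $M=2m+1$,

$$
h=h_0+\frac{\Sigma}{2N},\qquad (h_0)_{j,j+1}=\frac{(-1)^j}{2}\sqrt{j(M-j)},\qquad \Sigma_{jj}=(-1)^{j+1}, \tag{4}
$$

where $h_0$ has zero diagonal and $\Sigma$ is diagonal. Away from the two ends, this needs only standing waves with slowly varying envelopes.

Up to signs of the basis vectors, $h_0$ is the matrix $S_x$ of a spin $m$. Its eigenvectors $|\ell\rangle$ therefore have the integer eigenvalues $\ell=-m,\dots,m$. Solving $h_0\phi=0$ site by site gives the zero mode

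$$
\phi_{2i}=0,\qquad \phi_{2i+1}=\sqrt{c_ic_{m-i}},\qquad c_i=4^{-i}\binom{2i}{i}. \tag{5}
$$

It is normalized because $\sum_ic_it^i=(1-t)^{-1/2}$. Wallis' inequality $c_i\ge[\pi(i+\frac12)]^{-1/2}$ shows that it extends over the whole row:

$$
\phi_{2i+1}^2\ge\frac{2}{\pi(m+1)} . \tag{6}
$$

Its occupation, $\hat n_\phi=\sum_{ij}\phi_i\phi_jb_i^\dagger b_j$, contains coherences up to the full length of the row.

We have $\Sigma\phi=\phi$, and $\Sigma$ anticommutes with $h_0$. Thus $\phi$ is an exact eigenvector of $h$ with eigenvalue $\epsilon=1/(2N)$. On each pair $|\pm\ell\rangle$ the eigenvalues are $\pm\sqrt{\ell^2+\epsilon^2}$, which lie within $\epsilon^2/2$ of integers. Summing over the atoms gives

$$
\hat F=\hat I+\frac{\hat n_\phi}{2N}+\hat R,\qquad \|\hat R\|\le\frac{N\epsilon^2}{2}=\frac1{8N}. \tag{7}
$$

The three terms commute, and $\hat I$ has integer eigenvalues. The fractional part of a nearest-neighbour operator therefore measures a long-range one.

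Let $y\in[-\frac14,\frac34)$ equal the reading $x$ modulo 1, and put $s=2\sigma$. Whenever $|\xi|<1/8$, Eq. (7) gives

$$
2y=\frac{n_\phi}{N}+2R+2\xi . \tag{8}
$$

The condition fails with probability at most $e^{-1/(32s^2)}$. Since $J<M/4$, we have our first result. *One shot gives $n_\phi/N$, with Gaussian noise of standard deviation $s$ and an offset of at most $1/(4N)$, at a dose*

$$
\nu<\frac{M^2}{16s^2}, \tag{9}
$$

*independently of the atom number.* Rounding $2Ny$ to the nearest integer gives $n_\phi$ exactly, except with probability at most $e^{-1/(32N^2s^2)}$. Because $[\hat F,\hat n_\phi]=0$, the count is a quantum nondemolition measurement.

To obtain the order parameter, let $A=(\sum_j\phi_j)^2$. Equation (6) gives $A>M/\pi$. The ratio $\langle\hat n_\phi\rangle/A$ is an average of $\langle b_i^\dagger b_j\rangle$ with probability weights $\phi_i\phi_j/A$. Since $\sum_j\phi_j\phi_{j+r}\le1$, pairs at most $r$ apart have total weight at most $(2r+1)/A$. Pairs involving one of the first or last $r$ sites have weight at most $4r/\sqrt A$. Both weights vanish as $M\to\infty$.

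Now suppose that the density is bounded and that $\langle b_i^\dagger b_j\rangle\to|\Phi|^2$ for widely separated bulk sites, uniformly in $M$. This is the Penrose–Onsager definition of the order parameter $\Phi$. It follows that

$$
|\Phi|^2=\lim_{M\to\infty}\frac{\langle\hat n_\phi\rangle}{A}. \tag{10}
$$

No factorization has been used. At filling $n$, an error $s$ in $n_\phi/N$ becomes an error of at most $\pi ns$ in $n_\phi/A$.

The same estimate gives $\langle\hat n_\phi\rangle\le\sum_r\max_j|\langle b_j^\dagger b_{j+r}\rangle|$. The count therefore stays bounded when coherence decays exponentially, as in a MI, and grows linearly with $M$ in a condensate. If the coherence lies between two positive multiples of $(1+|i-j|)^{-a}$ with $0<a<1$, as in a 1D superfluid, the count grows as $M^{1-a}$.

In a separable 2D or 3D lattice, light that is uniform in the transverse directions applies Eq. (4) to every row. Transverse bonds do not scatter, by orthogonality of the Wannier functions. Equations (7)–(9) then hold with $\hat n_\phi$ summed over the rows and $N$ the total atom number.

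### B. Measurements that preserve the many-body state

Homodyne detection also reveals $\hat I$, and so disturbs the atoms outside $\phi$. This can be avoided by using the dispersive term of the same Hamiltonian, $\hbar U_{11}a_1^\dagger a_1\hat F$, whose profile is set by $|u_1|^2$ [2,4]. Making this intensity positive adds a multiple of the identity to Eq. (4). We choose an integer multiple, which only changes $\hat I$.

Prepare a lossless cavity in a coherent state $|\alpha\rangle$ and wait until $U_{11}t=2\pi$. The photon number is an integer, so $\hat I$ drops out exactly:

$$
e^{-2\pi i\,a_1^\dagger a_1\hat F}=e^{-i\pi a_1^\dagger a_1(\hat n_\phi/N+2\hat R)} .
$$

Let $|\Psi\rangle$ be the atomic state, or a purification of it. Write $f=\langle\hat n_\phi\rangle/N$, and let $\Delta n_\phi$ be the standard deviation of $\hat n_\phi$. Using $|e^{it}-1|\le|t|$ and $\|a_1^\dagger a_1|\alpha\rangle\|\le|\alpha|^2+1$, we find

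$$
\Big\|e^{-2\pi i\,a_1^\dagger a_1\hat F}|\alpha\rangle|\Psi\rangle-|\alpha e^{-i\pi f}\rangle|\Psi\rangle\Big\|\le\pi\big(|\alpha|^2+1\big)\frac{\Delta n_\phi+1/4}{N}. \tag{11}
$$

The optical phase gives $f$ to a precision of order $1/|\alpha|$. *Whenever $\Delta n_\phi/N\to0$, this fraction can be read to any fixed precision while the fidelity of the entire many-body state tends to one.*

### C. Matter-field interference at any distance

We now return to homodyne detection and consider individual correlation functions,

$$
\langle\hat O\rangle=\langle b_{i_1}^\dagger\cdots b_{i_k}^\dagger b_{j_1}\cdots b_{j_k}\rangle ,
$$

whose sites are at most $r$ apart. We illuminate a window of $M=2m+1\le r+4$ sites that contains them, with $m$ odd. Empty sites may be included. Before the main pulse we allow light that couples only to densities. In particular, a classical light shift applies the phase pulse $\hat V=\exp(-i\sum_j\vartheta_j\hat n_j)$.

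We will show that, *at dose $\nu$, the correlation function is obtained to an error $\delta<1$, with probability at least $2/3$, from*

$$
S\le C_k\,(MN/\delta)^{\gamma_k}\exp\!\big(k^2M^2/\nu\big) \tag{12}
$$

*shots on identically prepared samples.* The constants $C_k$ and $\gamma_k$ depend only on the order $k$.

Firstly, we need an orbital that is nonzero on both sublattices. Let $Z_{jj}=j-m-1$ and $L=m(m+1)$. The diagonal matrix $Z$ is a spin component perpendicular to $h_0$. With a suitable choice of signs, its only nonzero elements in the basis $|\ell\rangle$ are

$$
\langle\ell+1|Z|\ell\rangle=\langle\ell|Z|\ell+1\rangle=\tfrac12\sqrt{L-\ell(\ell+1)} .
$$

Hence $\psi\equiv|1\rangle=(1+h_0)Z\phi/\sqrt L$. Its components are $Z_{jj}\phi_j/\sqrt L$ on odd sites and $2(h_0)_{j,j+1}\phi_{j+1}/\sqrt L$ on even sites. As $m$ is odd, $|Z_{jj}|\ge1$ on odd sites. Equation (6) then gives

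$$
\psi_j^2\ge\frac{2}{\pi m(m+1)^2}\ge M^{-3}\quad\text{for all }j. \tag{13}
$$

Secondly, we need a perturbation that shifts only this level. The matrix $\Sigma$ commutes with $Z$, anticommutes with $h_0$ and fixes $|0\rangle$, so $\Sigma|\ell\rangle=|-\ell\rangle$. Define

$$
Q=\Sigma\Big(\frac{4Z^2}{L}-2\Big),\qquad g=\frac Q2+\frac{h_0Q+Qh_0}{4}. \tag{14}
$$

Since $Q$ is diagonal in the site basis, $g$ is a valid profile. The element $\langle-\ell|Z^2|\ell\rangle$ equals $L/2$ for $\ell=0$, equals $L/4$ for $\ell=\pm1$, and vanishes otherwise. Thus $\langle\ell|Q|\ell\rangle=\delta_{|\ell|,1}$, and

$$
\langle\ell|g|\ell\rangle=\tfrac12(1+\ell)\,\delta_{|\ell|,1}=\delta_{\ell,1}. \tag{15}
$$

Moreover, $|g_{jj}|\le1$ and $|g_{j,j+1}|=|j-M/2|\sqrt{j(M-j)}/L\le M^2/(8L)<1$. Therefore $\|g\|\le3$.

We probe with $h=h_0+\lambda g$ and put $\hat W=e^{2\pi i\hat F}$. At $\lambda=0$ we have $\hat W=1$. The first derivative there is $2\pi i$ times the perturbation averaged over one period of $h_0$. By Eq. (15) it equals $2\pi i\,\hat n_\psi$. For all real $\lambda$, Duhamel's formula bounds the first two derivatives by $6\pi N$ and $(6\pi N)^2$.

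The operator $\hat Y=(\hat W-1)/(2\pi i\lambda)$ thus obeys $\|\hat Y\|\le3N$ and $\|\hat Y-\hat n_\psi\|\le9\pi N^2\lambda$. Telescoping the $k$-th power gives

$$
\|\hat Y^k-\hat n_\psi^k\|\le\pi k\lambda(3N)^{k+1}. \tag{16}
$$

By Eq. (2), $\langle\hat Y^k\rangle$ is exactly the mean of the following function of the reading:

$$
w(x)=\frac1{(2\pi i\lambda)^k}\sum_{t=0}^k(-1)^{k-t}\binom kt\, e^{2\pi^2t^2\sigma^2}e^{2\pi itx}. \tag{17}
$$

It is bounded by $|w|\le(\pi\lambda)^{-k}e^{2\pi^2k^2\sigma^2}$.

Thirdly, we isolate $\hat O$ by phase cycling. Suppose that no site occurs among both the $i_a$ and the $j_a$. Apply $\hat V$ with independent uniform phases, and put $\Theta=\sum_a(\vartheta_{i_a}-\vartheta_{j_a})$. In the phase average of $e^{-i\Theta}\hat V^\dagger\hat n_\psi^k\hat V$, all $k$ creation operators must act on the sites $i_a$ and all $k$ annihilation operators on the sites $j_a$. These operators commute, so

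$$
\overline{e^{-i\Theta}\hat V^\dagger\hat n_\psi^k\hat V}=\beta\,\hat O,\qquad \beta=c\prod_a\psi_{i_a}\psi_{j_a}, \tag{18}
$$

where $c\ge1$ counts the orderings. Equation (13) gives $|\beta|\ge M^{-3k}$.

Our estimator is $e^{-i\Theta}w(x)/\beta$, with

$$
\lambda=\frac{\delta}{2\pi kM^{3k}(3N)^{k+1}} .
$$

Its bias is at most $\delta/2$ by Eq. (16). For this $\lambda$ we have $J\le M/4+\lambda\le M/\pi$, so $4\pi^2\sigma^2\le M^2/\nu$. Its variance is therefore at most $M^{6k}(\pi\lambda)^{-2k}e^{k^2M^2/\nu}$. Chebyshev's inequality gives Eq. (12).

Finally, if the two lists share sites, $\hat O$ is a polynomial in the densities times an operator of the type just treated, or times the identity. Each factor $\hat n_j$ is supplied by a preliminary pulse with $\hat F=\hat n_j$ and $\sigma=1$, whose reading multiplies the estimator. Its Kraus operators are $\hat K_x=(2\pi)^{-1/4}e^{-(x-\hat n_j)^2/4}$. For $[\hat n_j,\hat X]=q\hat X$, a Gaussian integral gives

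$$
\int x\,\hat K_x\hat X\hat K_x\,dx=e^{-q^2/8}\,(\hat n_j-q/2)\,\hat X .
$$

Here $|q|\le k$, and combinations of at most $k$ such pulses generate the required polynomial. They increase the bias and the variance by at most a $k$-dependent polynomial in $N$. Reducing $\lambda$ accordingly proves Eq. (12) in general.

The case $k=1$ gives the whole one-body density matrix, and with it the momentum distribution and the condensate fraction.

### D. Minimal probe strength

The quadratic growth of the dose with distance cannot be avoided. Let $|\Psi_+\rangle$ be any $N$-atom state supported on a left group of sites, $j\le a$, and a right group, $j\ge a+r$. Let $|\Psi_-\rangle=(-1)^{\hat N_R}|\Psi_+\rangle$, where $\hat N_R$ counts the atoms on the right. The one-body coherence between the groups has opposite signs in the two states. All moments of $\hat F$ of order below $r$ are identical in them, because an atom needs $r$ hops to change group.

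Allow any profile, with density terms of unlimited strength, and any measurement of the output light. *At dose at most $\nu$, the trace distance between the two light states obeys*

$$
D\le13N\,e^{-r/6}+4\,e^{-r^2/(1024\nu)}. \tag{19}
$$

To prove this, form $h'$ from $h$ by deleting a middle bond, chosen so that crossing it from either group takes at least $r/2$ hops. The corresponding $\hat F'$ conserves the atom number on each side. It therefore produces identical light from $|\Psi_\pm\rangle$.

Let $\Pi$ be the one-particle projector on the two groups. Expand $e^{-iph}\Pi$ and $e^{-iph'}\Pi$ in Dyson series in the bond terms, treating the diagonal exactly. The series agree at all orders $n<r/2$, and each term has norm at most $(2J|p|)^n/n!$. For $J|p|\le r/16$, the inequality $n!\ge(n/e)^n$ gives

$$
\|(e^{-iph}-e^{-iph'})\Pi\|\le2\sum_{n\ge r/2}(e/4)^n\le6.5\,e^{-r/6}.
$$

Since $e^{-ip\hat F}=(e^{-iph})^{\otimes N}$, the error for $N$ atoms is at most $N$ times larger.

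The remaining values of $p$ have probability at most $e^{-r^2/(512\nu)}$, and for them the error is at most 2. Replacing $\hat F$ by $\hat F'$ thus changes the joint state of atoms and light by at most $6.5Ne^{-r/6}+2e^{-r^2/(1024\nu)}$ in norm. Adding the errors for the two states gives Eq. (19).

Preliminary phase pulses and density measurements do not help. They preserve the support of the state and commute with $(-1)^{\hat N_R}$, so the bound holds for each of their outcomes. For $S$ samples, each receiving one such main pulse, we replace the samples one at a time and find a total distance of at most $SD$, even with adaptive settings. Success probability $2/3$ requires $SD\ge1/3$.

For the coherence at distance $r$, take the states $(b_a^\dagger\pm b_{a+r}^\dagger)^N|\mathrm{vac}\rangle$. They have $\langle b_a^\dagger b_{a+r}\rangle=\pm N/2$. For a fixed error $\delta<1/2$ and $\nu\ge r$, Eqs. (12) and (19) place the optimal number of shots in the range

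$$
\frac{e^{r^2/(1024\nu)}}{51N}\le S\le\mathrm{poly}(N,r)\;e^{(r+4)^2/\nu}. \tag{20}
$$

Smaller doses obey the lower bound for $\nu=r$. For $N$ polynomial in $r$, *polynomially many shots suffice if and only if the dose is at least of order $r^2/\ln r$.*

For the count of Sec. III A, let $\phi_L$ and $\phi_R$ be the normalized restrictions of $\phi$ to its first and last $\lceil(m+1)/4\rceil$ odd sites. These groups are at least $m$ sites apart. By Eq. (6) and the mirror symmetry of $\phi$, a condensate in $(\phi_L+\phi_R)/\sqrt2$ has $\langle\hat n_\phi\rangle/N\ge1/\pi$, while one in $(\phi_L-\phi_R)/\sqrt2$ has $\langle\hat n_\phi\rangle=0$. For $N$ polynomial in $M$, determining this fraction to within $1/10$ in a bounded number of shots therefore needs a dose of order $M^2$. The scaling with $M$ in Eq. (9) is optimal.

### E. Mapping the quantum state

We can also say exactly what the light determines when no preliminary pulses are used. Let all $M\ge2$ sites be illuminated, and write density matrices in the Fock basis of the sites. *At any nonzero dose, two $N$-boson states give the same light statistics for all profiles if and only if their density matrices have the same real part.*

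One direction is immediate. The operator $\hat F$ is real and symmetric, so its distribution depends only on $\mathrm{Re}\,\rho$.

For the converse, let $\Xi$ be the difference of the two real parts. Gaussian noise can be deconvolved, so $\Xi$ has zero trace against every function of every $\hat F$. We show in three steps that $\Xi=0$.

Firstly, consider a profile whose bonds are all nonzero. For fixed bond signs, such matrices are parametrized continuously by their eigenvalues and the squared first components of their eigenvectors. Any distinct eigenvalues and any positive weights of unit sum can occur [17]. An arbitrarily small change therefore makes the eigenvalues rationally independent, and $\hat F$ is then nondegenerate. Hence $\Xi$ has zero expectation in every Fock state built on the eigenvectors of $h$. By continuity, this holds for the original profile too.

Secondly, almost any real orthonormal pair $\chi,\eta$ consists of eigenvectors of such a profile. This is Gladwell's inverse mode construction [17]. Set

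$$
h_{j,j+1}=\frac{\sum_{i\le j}\chi_i\eta_i}{\chi_j\eta_{j+1}-\chi_{j+1}\eta_j}, \tag{21}
$$

and fix the diagonal by $h\chi=0$. Subtracting successive partial sums gives $\chi_j(h\eta)_j-\eta_j(h\chi)_j=\chi_j\eta_j$, where orthogonality is used at $j=M$. Thus $h\eta=\eta$.

The construction requires each $\chi_j$, numerator and denominator to be nonzero. These are analytic functions of the pair, and none vanishes identically on a connected component of the set of pairs. The admissible pairs are therefore dense. By continuity, $\Xi$ has zero expectation in every state with $n$ atoms in $\chi$ and $N-n$ in $\eta$, for all real orthonormal pairs. Regarding $\Xi$ as an operator on symmetric tensors, we obtain

$$
\mathrm{Tr}\big[\Xi\,B^{\otimes N}\big]=0 \tag{22}
$$

for every real symmetric matrix $B$ of rank at most two.

Thirdly, take any complex vector $v$. For complex $z$ and real $t$, the matrix

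$$
B=z\,vv^T+\bar z\,\bar v\bar v^T+t\,(v\bar v^T+\bar vv^T)
$$

is of this type. Let $y_n$ be the expectation of $\Xi$ in the symmetric projection of $v^{\otimes n}\otimes\bar v^{\otimes(N-n)}$. Since $\Xi$ is real and symmetric, $y_n=y_{N-n}$. The coefficient of $|z|^{2a}t^{N-2a}$ in Eq. (22) gives

$$
\sum_{l=0}^{N-2a}\binom{N-2a}{l}y_{a+l}=0,\qquad 0\le a\le N/2 . \tag{23}
$$

Proceed downwards from $a=\lfloor N/2\rfloor$. At each stage the inner terms already vanish and the two outer terms are equal, so $y_a=y_{N-a}=0$. We reach $\langle v^{\otimes N}|\Xi|v^{\otimes N}\rangle=0$ for all $v$. The coefficients of this polynomial in $v$ and $\bar v$ are positive multiples of the Fock matrix elements of $\Xi$. Hence $\Xi=0$.

*One fixed standing-wave pulse supplies the imaginary part.* Repeat the measurements after a phase pulse with $\vartheta_j=\cos(j)/N$. For distinct configurations $\mathbf n$ and $\mathbf n'$, the pulse multiplies $\rho_{\mathbf{nn}'}$ by $e^{-i\theta}$, where $\theta=\sum_j\vartheta_j(n_j-n_j')$. We have $|\theta|\le2$, and $\theta\ne0$ because $e^i$ is transcendental. Thus $\sin\theta\neq0$, and the real parts with and without the pulse determine $\rho_{\mathbf{nn}'}$. This establishes uniqueness of the full state. We claim efficiency only for correlations of fixed order.

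### F. Experimental requirements

Our results are statements about the single-band, nearest-neighbour model of Ref. [4], with spontaneous emission neglected. They demand more of an experiment than a measurement of the mean scattered field does.

The pulses must be short. Restoring the Bose–Hubbard Hamiltonian changes the final joint state by at most $\tau\|\hat H_{\rm BH}\|/\hbar$ in norm, by Duhamel's formula. In a simple sinusoidal lattice, light strong enough to outrun tunnelling also excites higher bands. One would therefore have to suppress tunnelling and interactions during the pulse, for example by using a tilted lattice with photon-assisted bonds [6] and a Feshbach resonance.

The profile must also be accurate. An error $\delta h$ changes $e^{2\pi i\hat F}$ by at most $2\pi N\|\delta h\|$, so a relative accuracy well below $1/(NM)$ suffices for reading the fraction in Eq. (8). The dispersive scheme additionally needs a single-photon coupling that dominates cavity loss. We have not shown that existing apparatus meets these conditions together.

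## IV. Conclusions

In summary, the short range of the light–matter coupling does not limit the range of the coherence that light can measure. Firstly, a semicircular envelope on the diffraction-minimum geometry turns one homodyne reading into a nondemolition count of the atoms in a delocalized orbital. This gives the order parameter beyond MF, and a dispersive readout preserves the whole state when the count is self-averaging. Secondly, all correlation functions of fixed order are accessible with polynomially many shots, and the threshold dose for coherence at distance $r$ is of order $r^2/\ln r$. Thirdly, the scattered light determines precisely the real part of the many-body density matrix, and one fixed phase pulse completes the state. The polynomial factors and the constants in Eq. (20) have not been optimized.
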